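\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
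\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A short proof for the outliers in the Single Ring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bA$ be a large random matrix whose law is invariant under left and right unitary multiplication, and let $\bP$ have bounded rank. Benaych-Georges and Rochet located the outliers of $\bA+\bP$ and found their joint fluctuations, whose orders depend on the Jordan form of $\bP$. We give a short, self-contained proof of these results. It rests on one comparison lemma: the mean square of a holomorphic polynomial in the entries of $\bA$ is controlled by its mean square at a Haar unitary matrix, or at a Ginibre matrix. This lemma replaces both the Weingarten calculus and the theorem on the convergence of the support in the Single Ring Theorem. No regularity of the singular value distribution is needed.
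\end{abstract}

\maketitle

\section{Introduction}

A perturbation of bounded rank can pull a few eigenvalues of a large random matrix away from the rest of the spectrum. The study of such \emph{outliers} has its roots in the Hermitian setting \cite{BBP}, and Tao \cite{Tao} located them for non-Hermitian matrices with i.i.d.\ entries. This paper concerns \emph{isotropic} matrices, that is, random matrices whose law is unchanged by multiplication on either side by a fixed unitary matrix. They have the form
\[
\bA=\bU\bT\bV,
\]
where $\bU,\bV$ are Haar unitary, $\bT$ is nonnegative diagonal, and the three factors are independent. Under suitable assumptions their eigenvalues fill an annulus $\{a\le|z|\le b\}$. This is the Single Ring Theorem of Guionnet, Krishnapur and Zeitouni \cite{GKZ}.

Benaych-Georges and Rochet \cite{BR} proved that each eigenvalue $\theta$ of $\bP$ with $|\theta|>b$ attracts outliers of $\bA+\bP$, and that none appears in $\{|z|<a\}$. Their main theorem says that a Jordan block of size $p$ produces $p$ outliers at distance of order $n^{-1/(2p)}$ from $\theta$, and it gives the joint limit law of all the outliers. The proof has three substantial ingredients: the resolvent bounds of Guionnet and Zeitouni \cite{GZ}, the estimates of \cite{B} on the Weingarten function in growing degree, and a long Weingarten computation of joint moments. The underlying central limit theorem was later generalized in \cite{BR2} and \cite{BCR}, again by Weingarten calculus, and the series tails in \cite{BR2} are still controlled through \cite{GZ,B,BR}. For neighboring models, see \cite{Raj} on i.i.d.\ matrices, \cite{HYZ} on deformations of full rank, and \cite{BP} on normal perturbations of matrices invariant under conjugation.

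We keep the outline of \cite{BR}, which is to reduce to a small determinant and expand the resolvent in powers of $\bA$, but we need none of these three ingredients. The point is that only \emph{holomorphic} polynomials in the entries of $\bA$ ever occur. If $f$ is such a polynomial, homogeneous of degree $k$, we show that
\begin{equation}\label{intro}
\E|f(\bA)|^2\le \E\|\bA\be_1\|^{2k}\;\E|f(\bU)|^2
\qquad\text{and}\qquad
\E|f(\bA)|^2=(b^{2k}+o(1))\,\E|f(\bG)|^2 ,
\end{equation}
where $\bG$ is a Ginibre matrix. The first relation holds for all $k$ and $n$. Since the powers of $\bU$ are unitary, it bounds the powers of $\bA$ at once. The second holds for fixed $k$, uniformly in $f$, and reduces the central limit theorem to a short count with independent Gaussian entries. Beyond textbook analysis and probability, we use only the moments of a uniform vector of the sphere and the formula $\E|\Tr\bU^k|^2=\min(k,n)$.

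Several ideas used here are borrowed. The proof of \eqref{intro} is the classical highest weight argument, which we write out in full. Invariant norms on holomorphic polynomials are compared component by component in \cite{FK}, and Schur orthogonality was applied to matrices $\bU\bT$ in \cite{FyK}. Other comparisons between Haar and Gaussian moments appear in \cite{BC} and, through the Gram--Schmidt process, in \cite{EKLM}. Bounding the spectral radius of $\bA$ by the Hilbert--Schmidt norms of its powers is the approach of \cite{B}. The Gaussian limit for entries of powers is due to Krishnapur \cite{Kri} in the Haar case, and it is obtained by path counting for i.i.d.\ matrices in \cite{Raj}. Our deterministic Lemma \ref{lidskii} is a form of Lidskii's perturbation theorem \cite{Lid,MBO}. The contribution of this paper is the use of \eqref{intro} for the whole probabilistic part of the problem.

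\section{Results}

\subsection{Setup and assumptions}
For each $n$, let $\bA=\bU\bT\bV$ be an $n\times n$ matrix as above, with $\bT=\diag(s_1,\dots,s_n)$ possibly random. The dependence on $n$ is mostly left implicit. We write $\|\cdot\|$ for the Euclidean and operator norms and $\be_1,\be_2,\dots$ for the canonical basis. We assume the following throughout.

\smallskip
\noindent-- \textbf{Hypothesis 1}: $\frac1n\Tr\bT^2\to b^2$ in probability, for some deterministic $b\ge0$.

\noindent-- \textbf{Hypothesis 2}: $\Prob(\|\bT\|>M)\to0$, for some constant $M>0$.

\begin{rem}
In \cite{BR} there is a third hypothesis: for some $\kappa>0$, the Stieltjes transform of $\frac1n\sum\delta_{s_i}$ has imaginary part at most $1/\kappa$ in absolute value on $\{\Im z>n^{-\kappa}\}$. It forces $b>0$, because for $b=0$ this absolute value would tend to $2/\kappa$ at $z=\mathrm{i}\kappa/2$. We keep only the consequence $b>0$, and only in Theorem \ref{t3}.
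\end{rem}

The perturbation $\bP$ is independent of $(\bU,\bT,\bV)$ and satisfies $\operatorname{rank}\bP\le r/2$ and $\|\bP\|\le C$, where the integer $r$ and the constant $C$ are fixed. The ranges of $\bP$ and $\bP^*$ span a space of dimension at most $r$, so
\begin{equation}\label{P0}
\bP=\bW\begin{pmatrix}\bP_0&0\\0&0\end{pmatrix}\bW^*,\qquad \bW\text{ unitary},\quad \bP_0\in\cM_r(\C).
\end{equation}
Eigenvalues and zeros are always counted with algebraic multiplicity.

\subsection{Main results}
The three theorems below are those of \cite{BR}, without its third hypothesis. The first two locate the outliers.

\begin{theo}[Outer outliers]\label{t1}
Fix $\ep>0$. Assume that for large $n$ no eigenvalue of $\bP$ has modulus in $(b+\ep,b+3\ep)$, and call $\lambda_1(\bP),\dots,\lambda_{r_b}(\bP)$ those of modulus at least $b+3\ep$. With probability tending to one, exactly $r_b$ eigenvalues of $\bA+\bP$ lie in $\{|z|>b+2\ep\}$. They can be labeled so that $\max_{i\le r_b}|\lambda_i(\bA+\bP)-\lambda_i(\bP)|\to0$ in probability.
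\end{theo}

\begin{theo}[No inner outlier]\label{t2}
Assume that $\Prob(\|\bT^{-1}\|>M')\to0$ for some $M'$, and that $\frac1n\Tr\bT^{-2}\to a^{-2}$ in probability for some deterministic $a>0$. For each $\delta\in(0,a)$, with probability tending to one, $\bA+\bP$ has no eigenvalue in $\{|z|\le a-\delta\}$.
\end{theo}

For the fluctuations, $\bP$ is deterministic and $\bP_0$ does not depend on $n$. Write $\bP_0=\bQ\bJ\bQ^{-1}$, with $\bJ$ in Jordan form (ones above the diagonal). Let $\theta_1,\dots,\theta_q$ be the distinct eigenvalues of $\bJ$ of modulus greater than $b$. The blocks of $\theta_i$ have sizes $p_{i,1}>\dots>p_{i,\alpha_i}$, and the size $p_{i,j}$ occurs $\beta_{i,j}$ times. Put $\pi_{i,j}=\sum_{l>j}p_{i,l}\beta_{i,l}$.

By Theorem \ref{t1}, exactly $\sum_jp_{i,j}\beta_{i,j}$ eigenvalues of $\bA+\bP$ tend to $\theta_i$. To divide them into groups, list the eigenvalues of $\bA+\bP$ as $\lambda^{(i)}_1,\lambda^{(i)}_2,\dots$ by increasing distance to $\theta_i$, breaking ties by the argument of $\lambda-\theta_i$, and set
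\begin{equation}\label{Lambda}
\Lambda_{i,j}=\Big(n^{1/(2p_{i,j})}\big(\lambda^{(i)}_s-\theta_i\big)\Big)_{\pi_{i,j}<s\le\pi_{i,j}+p_{i,j}\beta_{i,j}} .
\end{equation}
Such tuples are considered up to the order of their coordinates. Equivalently, each one is listed in a uniformly random order.

We now describe the limit. Let $m^{\theta_1},\dots,m^{\theta_q}$ be jointly Gaussian centered complex $r\times r$ matrices with
\begin{equation}\label{cov}
\E\, m^{\theta_i}_{k\ell}\,m^{\theta_{i'}}_{k'\ell'}=0,\qquad
\E\, m^{\theta_i}_{k\ell}\,\ol{m^{\theta_{i'}}_{k'\ell'}}
=\frac{b^2}{\theta_i\ol{\theta_{i'}}-b^2}\,\big(\bQ^{-1}(\bQ^{-1})^*\big)_{kk'}\,(\bQ^*\bQ)_{\ell'\ell}.
\end{equation}
Let $K_{i,j}$ be the set of last indices, and $L_{i,j}$ the set of first indices, of the blocks of $\bJ$ with eigenvalue $\theta_i$ and size $p_{i,j}$. Put $K^-_{i,j}=\bigcup_{l<j}K_{i,l}$ and $L^-_{i,j}=\bigcup_{l<j}L_{i,l}$. For $y\in\cM_r(\C)$, write $y[K,L]$ for the submatrix with rows in $K$ and columns in $L$, and define the Schur complement
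\[
\Sch_{i,j}(y)=y[K_{i,j},L_{i,j}]-y[K_{i,j},L^-_{i,j}]\;y[K^-_{i,j},L^-_{i,j}]^{-1}\,y[K^-_{i,j},L_{i,j}],
\]
where the second term is absent if $j=1$. Finally, let
\[
\bM_j^{\theta_i}=\theta_i\Sch_{i,j}(m^{\theta_i}).
\]

\begin{theo}[Fluctuations]\label{t3}
Assume $b>0$.
\begin{enumerate}
\item The family $(\Lambda_{i,j})_{i,j}$ converges jointly in distribution to $(\Lambda^\infty_{i,j})_{i,j}$, where $\Lambda^\infty_{i,j}$ consists of all the $p_{i,j}$-th roots of the eigenvalues of $\bM^{\theta_i}_j$.
\item Each $\bM_j^{\theta_i}$ is almost surely well defined and has a Lebesgue density. No coordinate of any $\Lambda_{i,j}^\infty$ has an atom.
\end{enumerate}
\end{theo}

\subsection{Example}
Suppose that $\theta_i$ has a single block, of size $p$, and that $\bQ$ is unitary. The $p$ outliers near $\theta_i$ then asymptotically form a regular polygon. After rescaling by $n^{1/(2p)}$, its vertices are the $p$-th roots of a centered complex Gaussian variable of variance $|\theta_i|^2b^2/(|\theta_i|^2-b^2)$.

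\subsection{Preliminaries to the proofs}\label{prelim}
We make two reductions. First, $\bW^*\bA\bW$ has the law of $\bA$ and is independent of $\bP$, so we take $\bW=\bI$ in \eqref{P0}. Second, choose $\delta_n\to0$ slowly enough that the event
\begin{equation}\label{red}
\|\bT\|\le M,\qquad \big|\tfrac1n\Tr\bT^2-b^2\big|\le\delta_n
\end{equation}
has probability tending to one, and replace $\bT$ by $b\bI$ outside it. This affects none of the theorems, so we assume that \eqref{red} always holds.

Write $[\bX]$ for the upper left $r\times r$ corner of a matrix $\bX$. If $z$ is not an eigenvalue of $\bA$, the last $n-r$ columns of $(z-\bA)^{-1}\bP$ vanish, and therefore
\begin{equation}\label{det}
\det(z-\bA-\bP)=\det(z-\bA)\,\det\big(\bI-[(z-\bA)^{-1}]\bP_0\big).
\end{equation}

\subsection{Sketch of the proofs}
Fix $\rho>b$ and define
\[
\cE_n=\Big\{\sum_{k\ge1}\rho^{-k}\|\bA^k\|<\infty\Big\},\qquad
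\bS_n(z)=\mathbf 1_{\cE_n}\sum_{k\ge1}z^{-k}[\bA^k]\quad(|z|\ge\rho).
\]
On $\cE_n$, the spectrum of $\bA$ lies in $\{|z|<\rho\}$, and $[(z-\bA)^{-1}]=z^{-1}(\bI+\bS_n(z))$ for $|z|\ge\rho$. By \eqref{det}, on $\cE_n$ the eigenvalues of $\bA+\bP$ in $\{|z|>\rho\}$ are the zeros of
\begin{equation}\label{Dn}
D_n(z)=\det\big(z-\bP_0-\bS_n(z)\bP_0\big).
\end{equation}
All the probabilistic information we need is in the next statement.

\begin{propo}\label{key}
We have $\Prob(\cE_n)\to1$. Moreover, $\sqrt n\,\bS_n$ converges in distribution, for the uniform norm on $\{|z|\ge\rho\}$, to
\[
\bS(z)=\sum_{k\ge1}(b/z)^k\,\bZ_k,
\]
where $\bZ_1,\bZ_2,\dots$ are independent $r\times r$ matrices with i.i.d.\ standard complex Gaussian entries.
\end{propo}

Theorems \ref{t1} and \ref{t2} use only $\Prob(\cE_n)\to1$ and $\bS_n\to0$, for $\bA$ and for $\bA^{-1}$ respectively (Sections \ref{sec1} and \ref{sec2}). For Theorem \ref{t3}, we view \eqref{Dn} as the characteristic equation of a perturbation of $\bJ$ of size $n^{-1/2}$ (Section \ref{sec3}). Proposition \ref{key} is deduced in Section \ref{conv} from two lemmas on the powers of $\bA$. These lemmas follow from \eqref{intro}, and all three are proved in Section \ref{tec}.

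\section{Outliers beyond the outer circle: proof of Theorem \ref{t1}}\label{sec1}

Take $\rho=b+\ep$, and set $f(z)=z^{-r}D_n(z)$ and $g(z)=\det(\bI-z^{-1}\bP_0)$. Since $\|\bP_0\|\le C$, Proposition \ref{key} gives $\sup_{|z|\ge\rho}|f-g|\to0$ in probability.

Fix $\delta\in(0,\ep)$, and let $\Omega$ be the union of the open discs of radius $\delta$ centered at $\lambda_1(\bP),\dots,\lambda_{r_b}(\bP)$. If $z$ belongs to $F=\{|z|\ge b+2\ep\}\setminus\Omega$, every eigenvalue $\lambda$ of $\bP_0$ satisfies $|z-\lambda|\ge\delta$, hence $|1-\lambda/z|\ge\delta/(\delta+C)$. Thus, with probability tending to one, $|f-g|<|g|$ on $F$, which contains $\partial\Omega$. In that case $f$ has no zero in $F$, and by Rouch\'e's theorem $f$ and $g$ have equally many zeros in each component of $\Omega$. These components have diameter at most $2r\delta$, and $\delta$ is arbitrary. \qed

\section{No eigenvalue within the inner circle: proof of Theorem \ref{t2}}\label{sec2}

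After a change on an event of vanishing probability, $\bT$ is invertible. The matrix $\bA^{-1}=\bV^*\bT^{-1}\bU^*$ is isotropic and satisfies Hypotheses 1 and 2 with constants $1/a$ and $M'$. Apply Proposition \ref{key} to it with $\rho=1/(a-\delta)$, and call $\bS_n'$ the corresponding series. With probability tending to one, $\bA$ has no eigenvalue in $\{|z|\le a-\delta\}$, and on this disc
\[
[(z-\bA)^{-1}]=-\sum_{k\ge1}z^{k-1}[\bA^{-k}]=-z^{-1}\bS'_n(1/z).
\]
By the maximum principle, the norm of this matrix is at most $\rho\sup\|\bS_n'\|$, which tends to $0$ in probability. So, with probability tending to one, neither factor on the right of \eqref{det} vanishes on the disc. \qed

\section{Proof of Theorem \ref{t3}}\label{sec3}

\subsection{Reduction to a deterministic lemma}
The following lemma is proved in Section \ref{prooflid}.

\begin{lem}\label{lidskii}
Fix $i$. Let $\bY_n$ be holomorphic $\cM_r(\C)$-valued functions converging uniformly to $\bY$ on a disc centered at $\theta_i$. Assume that every square submatrix of $y=\bY(\theta_i)$ with rows in $\bigcup_jK_{i,j}$ and columns in $\bigcup_jL_{i,j}$ is invertible. Form the tuples \eqref{Lambda} from the zeros in this disc of
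\[
\det\big(z-\bJ-n^{-1/2}\bY_n(z)\big).
\]
Then these tuples are defined for large $n$, and the $j$-th one converges to the tuple of roots of the polynomial $\zeta\mapsto\det(\zeta^{p_{i,j}}-\Sch_{i,j}(y))$.
\end{lem}

Choose $\rho$ with $b<\rho<\min_i|\theta_i|$. We may realize the Gaussian matrices of \eqref{cov} as
\[
m^{\theta_i}=\bQ^{-1}\bS(\theta_i)\bQ .
\]
Indeed, $\sum_{k\ge1}(b^2/\theta_i\ol{\theta_{i'}})^k=b^2/(\theta_i\ol{\theta_{i'}}-b^2)$, and the entries $(k,\ell)$ and $(k',\ell')$ of $\bQ^{-1}\bZ_1\bQ$ have covariance $(\bQ^{-1}(\bQ^{-1})^*)_{kk'}(\bQ^*\bQ)_{\ell'\ell}$.

We begin with part (2). The entries of $\bS(\theta_i)$ are i.i.d.\ complex Gaussian with variance $b^2/(|\theta_i|^2-b^2)>0$. Hence $m^{\theta_i}$ has a density on $\cM_r(\C)$, and all its square submatrices are almost surely invertible. Given the entries outside $K_{i,j}\times L_{i,j}$, the matrix $\Sch_{i,j}(m^{\theta_i})$ is a translate of $m^{\theta_i}[K_{i,j},L_{i,j}]$, so $\bM_j^{\theta_i}$ has a density. In particular, for each fixed $\zeta\in\C$, the event $\det(\zeta^{p_{i,j}}-\bM_j^{\theta_i})=0$ has probability zero. This proves (2).

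For part (1), conjugate by $\bQ$ in \eqref{Dn}:
\[
D_n(z)=\det\big(z-\bJ-n^{-1/2}\bY_n(z)\big),\qquad \bY_n=\sqrt n\,\bQ^{-1}\bS_n\bQ\bJ .
\]
Around each $\theta_i$ fix a disc contained in $\{|z|>\rho\}$, and form the tuples \eqref{Lambda} from the zeros of $D_n$ in it. On $\cE_n$ they coincide with the $\Lambda_{i,j}$ whenever they are defined. They are functions of $\bS_n$ alone. To find their joint limit law, we may therefore assume, by Proposition \ref{key} and Skorokhod's representation theorem, that $\sqrt n\,\bS_n\to\bS$ uniformly, almost surely.

Then $\bY_n\to\bY=\bQ^{-1}\bS\bQ\bJ$, and $y=\bY(\theta_i)=m^{\theta_i}\bJ$. For $\ell\in\bigcup_jL_{i,j}$ we have $\bJ\be_\ell=\theta_i\be_\ell$, so $y$ and $\theta_im^{\theta_i}$ have the same $\ell$-th column. Thus Lemma \ref{lidskii} applies almost surely, for all $i$ simultaneously, with $\Sch_{i,j}(y)=\bM_j^{\theta_i}$. \qed

\subsection{Convergence of $\sqrt n\,\bS_n$: proof of Proposition \ref{key}}\label{conv}
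We use two lemmas, proved in Section \ref{tec}.

\begin{lem}\label{bounds}
Fix $\sigma>b$. For large $n$, all $1\le k\le2\sqrt n$ and all $i,j$,
\[
\E\|\bA^k\|^2\le n\,\sigma^{2k}\qquad\text{and}\qquad \E|(\bA^k)_{ij}|^2\le\tfrac2n\,\sigma^{2k}.
\]
\end{lem}

\begin{lem}\label{clt}
The finite-dimensional distributions of $(\sqrt n\,[\bA^k])_{k\ge1}$ converge to those of $(b^k\bZ_k)_{k\ge1}$.
\end{lem}

Take $\sigma\in(b,\rho)$, and put $N=\lfloor\sqrt n\rfloor$ and $\eta=\sum_{N\le k<2N}\rho^{-k}\|\bA^k\|$. Lemma \ref{bounds} gives
\[
\sqrt n\,\E\eta\le n\sum_{k\ge N}(\sigma/\rho)^k\longrightarrow0 .
\]
Every integer $k\ge N$ is a sum of integers from $[N,2N)$, and the operator norm is submultiplicative. Hence
\[
\sum_{k\ge N}\rho^{-k}\|\bA^k\|\le\eta+\eta^2+\eta^3+\cdots .
\]
It follows that $\Prob(\cE_n)\to1$, and that the terms $k\ge N$ of $\sqrt n\,\bS_n$ have a sum tending to $0$ in probability, uniformly in $z$. For fixed $k_0$ and large $n$, the same lemma gives
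\[
\E\sum_{k_0<k<N}\rho^{-k}\sqrt n\,\big\|[\bA^k]\big\|\le r\sqrt2\sum_{k>k_0}(\sigma/\rho)^k ,
\]
which is small when $k_0$ is large. The tail of the series $\bS$ is likewise small. Finally, by Lemma \ref{clt}, the sum of the first $k_0$ terms of $\sqrt n\,\bS_n$ converges in distribution to that of $\bS$. Letting $n\to\infty$ and then $k_0\to\infty$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lidskii}}\label{prooflid}
We drop the index $i$, and let $K=\bigcup_jK_j$ and $L=\bigcup_jL_j$. For $w\in\C$ and $\bH\in\cM_r(\C)$, reorder the rows and columns of $\theta+w-\bJ-\bH$ so that the rows in $K$ and the columns in $L$ come first, both listed block by block in order of decreasing size. Write the result as
\[
\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}.
\]
At $(w,\bH)=(0,0)$, the matrices $B_{11},B_{12},B_{21}$ vanish and $B_{22}$ is invertible. Indeed, a nilpotent Jordan block has zero last row and zero first column, and deleting them leaves an identity matrix. So, near $(0,0)$,
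\[
\det(\theta+w-\bJ-\bH)=\pm\det B_{22}\cdot\det\Phi(w,\bH),\qquad \Phi=B_{11}-B_{12}B_{22}^{-1}B_{21}.
\]

When $\bH=0$, the elimination takes place in each block separately. In a block of size $p$, the first $p-1$ rows impose $x_{l+1}=wx_l$, and the last row then gives $wx_p=w^px_1$. Thus $\Phi(w,0)=\diag(w^p)$, with one entry for each block of $\theta$, where $p$ denotes the size of that block. Since $B_{12}$ and $B_{21}$ are $O(|w|+\|\bH\|)$, we get
\[
\Phi(w,\bH)=\diag(w^p)-\bH[K,L]+O\big(\|\bH\|(|w|+\|\bH\|)\big).
\]

Fix $j$, and take $w=n^{-1/(2p_j)}\zeta$ and $\bH=n^{-1/2}\bY_n(\theta+w)$. Locally uniformly in $\zeta$,
\[
\Phi=\diag\big(n^{-p/(2p_j)}\zeta^p\big)-n^{-1/2}\big(y[K,L]+o(1)\big).
\]
Multiply each row by $n^{\min(p,p_j)/(2p_j)}$, where $p$ is the size of its block. Grouping the blocks according to $p>p_j$, $p=p_j$ and $p<p_j$, the resulting matrix tends to
\[
\begin{pmatrix}
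-y[K_j^-,L_j^-]&-y[K_j^-,L_j]&*\\
-y[K_j,L_j^-]&\zeta^{p_j}-y[K_j,L_j]&*\\
0&0&\diag(\zeta^p)
\end{pmatrix},
\]
whose determinant is a nonzero constant times $\zeta^{\pi_j}\det(\zeta^{p_j}-\Sch_j(y))$. The matrix $\Sch_j(y)$ is invertible, because its determinant is a quotient of two nonzero minors of $y$.

By Hurwitz's theorem, in the variable $\zeta$, exactly $\pi_j$ zeros tend to $0$, the next $p_j\beta_j$ tend to the nonzero numbers which solve $\det(\zeta^{p_j}-\Sch_j(y))=0$, and any others leave every compact set. \qed

\section{Proofs of the technical results}\label{tec}

\subsection{The comparison lemma}
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in the entries of a matrix $\bX\in\cM_n(\C)$. Complex conjugates of the entries are not allowed. Let $\bG$ be an $n\times n$ matrix with i.i.d.\ centered complex Gaussian entries of variance $1/n$. It is isotropic.

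\begin{lem}\label{comp}
\begin{enumerate}
\item[(a)] For all $k\ge1$ and $f\in\cP_k$, we have $\E|f(\bA)|^2\le\E\|\bA\be_1\|^{2k}\;\E|f(\bU)|^2$.
\item[(b)] For fixed $k$, we have $\E|f(\bA)|^2=(b^{2k}+o(1))\,\E|f(\bG)|^2$, uniformly in $f\in\cP_k$.
\end{enumerate}
\end{lem}

We first record the moments of $\|\bA x\|$ for a deterministic unit vector $x$. We have $\|\bA x\|^2=\sum_ls_l^2w_l$, where the $w_l$ are the squared moduli of the coordinates of a uniform unit vector of $\C^n$. Their moments are
\begin{equation}\label{dir}
\E\prod_lw_l^{\nu_l}=\frac{\prod_l\nu_l!}{n(n+1)\cdots(n+k-1)},\qquad k=\sum_l\nu_l .
\end{equation}
Thus $\E[w_{l_1}\cdots w_{l_k}]$ equals $\E[w_{l_1}\cdots w_{l_{k-1}}]$ times $(1+\#\{t<k:l_t=l_k\})/(n+k-1)$. The sum of this factor against $s_{l_k}^2$ is at most $(\Tr\bT^2+kM^2)/n$. By induction and \eqref{red},
\begin{equation}\label{col}
\E\|\bA x\|^{2k}\le\big(b^2+\delta_n+kM^2/n\big)^k .
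\end{equation}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $\bB$ stand for $\bA$ or $\bG$, and let $\Delta_i(\bB)$ be the Gram determinant of its first $i$ columns. For integers $\mu_1\ge\dots\ge\mu_n\ge\mu_{n+1}=0$ with sum $k$, put
\[
c_\mu(\bB)=\E\prod_{i=1}^n\Delta_i(\bB)^{\mu_i-\mu_{i+1}} .
\]
We claim that for all $f\in\cP_k$,
\begin{equation}\label{sandwich}
\min_\mu c_\mu(\bB)\;\E|f(\bU)|^2\le\E|f(\bB)|^2\le\max_\mu c_\mu(\bB)\;\E|f(\bU)|^2 .
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Step one: an invariant operator.}
A polynomial $h$ in the matrix entries which vanishes on the unitary group is zero, because $\bH\mapsto h(e^{\mathrm i\bH})$ is entire and vanishes on Hermitian matrices. Hence $\langle f,g\rangle=\E f(\bU)\ol{g(\bU)}$ is an inner product on $\cP_k$. Define the self-adjoint operator $\Sigma$ on $\cP_k$ by $\langle\Sigma f,g\rangle=\E f(\bB)\ol{g(\bB)}$. To prove \eqref{sandwich}, it suffices to show that each eigenvalue $c$ of $\Sigma$ is one of the $c_\mu(\bB)$.

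Set $(\cR_\bW f)(\bX)=f(\bX\bW)$. For unitary $\bW$, the operator $\cR_\bW$ preserves both Hermitian forms, so it commutes with $\Sigma$. The commutator is polynomial in $\bW$, so it vanishes for every $\bW\in\cM_n(\C)$. The eigenspace $\cV$ of $c$ is therefore stable under all the $\cR_\bW$.

\smallskip\noindent$\bullet$ \textbf{Step two: a highest weight vector.}
Say that $f$ has weight $\mu$ if, for every $i$, it is homogeneous of degree $\mu_i$ in the $i$-th column. Taking $\bW$ diagonal shows that $\cV$ contains the weight components of each of its elements. Choose a nonzero $f\in\cV$ whose weight $\mu$ is the largest possible in lexicographic order. Since $\cV$ is stable under permutations of the columns, $\mu$ is nonincreasing.

For $i<j$, expand $f(\bX(\bI+t\,\be_i\be_j^*))$ in powers of $t$. The coefficient of $t^l$ lies in $\cV$ and has weight $\mu+l(\be_i-\be_j)$, so it is zero for $l\ge1$ by maximality. The matrices $\bI+t\,\be_i\be_j^*$ and the invertible diagonal matrices generate the invertible upper triangular ones. Using continuity in the singular case, we obtain
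\[
f(\bX\bR)=f(\bX)\prod_iR_{ii}^{\mu_i}\qquad\text{for every upper triangular }\bR .
\]

\smallskip\noindent$\bullet$ \textbf{Step three: the eigenvalue.}
Write $\bB=\bU_0\bR$ with $\bU_0$ unitary and $\bR$ upper triangular, so that $\Delta_i(\bB)=|R_{11}\cdots R_{ii}|^2$. Let $\bU'$ be Haar unitary and independent of $\bB$. Then $\bU'\bB$ has the law of $\bB$, and $\bU'\bU_0$ is Haar distributed conditionally on $\bB$. Hence
\[
c\,\langle f,f\rangle=\E|f(\bU'\bU_0\bR)|^2=\langle f,f\rangle\;\E\prod_i|R_{ii}|^{2\mu_i}=\langle f,f\rangle\,c_\mu(\bB).
\]
This proves \eqref{sandwich}.

\smallskip\noindent$\bullet$ \textbf{Step four: conclusion.}
The columns of $\bA$ have the same law, so the inequalities of Hadamard and H\"older give
\[
c_\mu(\bA)\le\E\prod_i\|\bA\be_i\|^{2\mu_i}\le\E\|\bA\be_1\|^{2k}.
\]
This is (a). For (b), fix $k$. The number of possible $\mu$ is bounded, and $c_\mu(\bA)$ is the mean of a fixed homogeneous polynomial of degree $k$ in the Gram matrix of the first $k$ columns of $\bA$. For a unit vector $x$, the variable $\|\bA x\|^2$ has mean $b^2+o(1)$, and by \eqref{col} its variance tends to $0$. By polarization, the Gram matrix tends to $b^2\bI$ in probability. It is bounded, so $c_\mu(\bA)\to b^{2k}$. For $\bG$, the Gram matrix tends to $\bI$ by the law of large numbers and has bounded moments, so $c_\mu(\bG)\to1$. Now apply \eqref{sandwich} to both $\bA$ and $\bG$.
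\end{proof}

\subsection{Proof of Lemma \ref{bounds}}
Each $\bX\mapsto(\bX^k)_{ij}$ belongs to $\cP_k$. Lemma \ref{comp}(a) and \eqref{col} thus give, for large $n$ and $k\le2\sqrt n$,
\[
\E|(\bA^k)_{ij}|^2\le\sigma^{2k}\,\E|(\bU^k)_{ij}|^2 .
\]
Since $\bU^k$ is unitary, summing over $i,j$ gives $\E\|\bA^k\|^2\le\E\Tr\bA^k(\bA^k)^*\le n\sigma^{2k}$.

It remains to check that $\E|(\bU^k)_{ij}|^2\le2/n$. The law of $\bU^k$ is invariant under unitary conjugation. Its off-diagonal entries therefore have a common law, whose second moment is at most $1/(n-1)$ because each row has norm one. A diagonal entry has the law of $\sum_lw_l\zeta_l^k$, where the $\zeta_l$ are the eigenvalues of $\bU$ and the $w_l$ are as in \eqref{dir}, independent of $\bU$. By \eqref{dir} and the classical formula $\E|\Tr\bU^k|^2=\min(k,n)$ for $k\ge1$ \cite[Theorem 2.1]{DE},
\[
\E|(\bU^k)_{ii}|^2=\frac{n+\E|\Tr\bU^k|^2}{n(n+1)}\le\frac2n .
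\]
This completes the proof. \qed

\begin{rem}
Let $\bT$ be deterministic, with $\|\bT\|\le M$ and $b_n^2=\frac1n\Tr\bT^2$. The same argument gives $\E\Tr\bA^k(\bA^k)^*\le n(b_n^2+kM^2/n)^k$ for all $k$ and $n$, whereas the estimates of \cite{B} reach $k$ of order $n^{1/6}$. Taking $k=\lfloor\delta n\rfloor$ with $0<\delta\le1$, the squared spectral radius of $\bA$ exceeds $b_n^2+2\delta M^2$ with probability at most $n\exp(-\delta\lfloor\delta n\rfloor/3)$.
\end{rem}

\subsection{Proof of Lemma \ref{clt}}
Let $\tau=(k,i,j)$ range over the triples with $k\ge1$ and $i,j\le r$. For a finitely supported family $\nu=(\nu_\tau)$ of nonnegative integers, set
\[
f_\nu(\bX)=\prod_\tau\big(\sqrt n\,(\bX^k)_{ij}\big)^{\nu_\tau},\qquad
h=\sum_\tau\nu_\tau,\qquad d=\sum_\tau k\nu_\tau,\qquad \nu!=\prod_\tau\nu_\tau! ,
\]
so that $f_\nu\in\cP_d$. By the method of moments, it suffices to prove that
\begin{equation}\label{mom}
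\E f_\nu(\bA)\ol{f_{\nu'}(\bA)}\longrightarrow\mathbf 1_{\nu=\nu'}\,b^{2d}\,\nu! ,
\end{equation}
since these are the mixed moments of the variables $b^k(\bZ_k)_{ij}$. If the two degrees differ, the left side is zero, because $e^{\mathrm it}\bA$ has the law of $\bA$. If they agree, Lemma \ref{comp}(b) and polarization reduce \eqref{mom} to the same statement for $\bG$, with $b=1$.

Expanding the matrix products gives $f_\nu(\bG)=n^{h/2}\sum_\Gamma G_\Gamma$. Here $\Gamma$ runs over the $h$-tuples of paths in $\{1,\dots,n\}$ with the prescribed lengths and endpoints, and $G_\Gamma$ is the product of the entries of $\bG$ along their $d$ directed edges. Such a tuple has $d-h$ free inner vertices. Distinct monomials in the entries of $\bG$ are orthogonal, and a monomial of degree $d$ with exponents $(u_e)$ has mean square $n^{-d}\prod_eu_e!$. Each monomial comes from at most $d!$ tuples.

Call $\Gamma$ \emph{generic} if its inner vertices are distinct and all exceed $r$. There are $O(n^{d-h-1})$ other tuples, so their contribution to $f_\nu(\bG)$ has mean square $O(n^h\,n^{d-h-1}\,n^{-d})=O(1/n)$. We may discard them.

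For generic $\Gamma$, the monomial $G_\Gamma$ determines the paths up to their order: start from each edge whose origin is in $\{1,\dots,r\}$, and follow the only possible continuation until this set is reached again. In particular $G_\Gamma$ determines $\nu$, so the generic parts of $f_\nu(\bG)$ and $f_{\nu'}(\bG)$ are orthogonal when $\nu\ne\nu'$. Moreover, the paths of length at least two are distinct, and only paths of length one can produce repeated edges. So $G_\Gamma$ comes from exactly $\prod_{\tau:k\ge2}\nu_\tau!$ generic tuples, and its mean square is $n^{-d}\prod_{\tau:k=1}\nu_\tau!$. There are $(1+o(1))n^{d-h}$ generic tuples, hence the generic part of $f_\nu(\bG)$ has mean square
\[
n^h\cdot(1+o(1))\,n^{d-h}\cdot n^{-d}\,\nu!\longrightarrow\nu! .
\]
This proves \eqref{mom} for $\bG$, and the lemma. \qed

\end{document}
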